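\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Mel}{\mathsf{M}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Complex moments at the hard edge for all $\beta$\\ and the Bessel zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the averaged spectral zeta function of the $N$-point Laguerre $\beta$-ensemble with a hard edge. For every $\beta>0$ and every complex exponent outside a discrete set, we prove a large $N$ expansion to all orders. It is the sum of a bulk series and a hard edge series, the latter in even powers of a shifted dimension. The leading hard edge coefficient is the Mellin transform of the mean of an explicit diffusion, and the next coefficient is obtained from it by a difference operator. The expansion is uniform as $\beta\to\infty$, where it produces the Bessel zeta function on the whole complex plane. This extends limit theorems of Maltsev and Simm, which require either $\beta\in\{1,2,4\}$ or an integer exponent.
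\end{abstract}

\section{Introduction and main results}
A spectral moment with a complex exponent is the averaged zeta function of a random matrix. We study this function for the \emph{Laguerre ensemble}, whose density on $(0,\infty)^N$ is proportional to
\begin{equation}\label{lag}
\prod_{j=1}^N\lambda_j^{\alpha}e^{-\lambda_j}\prod_{i<j}|\lambda_i-\lambda_j|^{\beta},\qquad \alpha>-1,\quad\beta>0.
\end{equation}
Its moments are
\begin{equation}\label{moments}
\mathcal M_N^{(\beta)}(-s,\alpha)=\E\sum_{j=1}^N\lambda_j^{-s},\qquad \re s<\alpha+1.
\end{equation}
For $\beta=2$, Cunden, Mezzadri, O'Connell and Simm \cite{CMOS} showed that \eqref{moments}, divided by $\Gamma(\alpha+1-s)$, is invariant under $s\mapsto1-s$ and vanishes only on $\re s=\frac12$. Maltsev and Simm then studied the hard edge regime, in which $N\to\infty$ with $\alpha/\beta$ fixed. They related it to the Bessel zeta function $\zeta_\nu(s)=\sum_{k\ge1}j_{\nu,k}^{-s}$, where $j_{\nu,k}$ are the positive zeros of $J_\nu$.

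\begin{theorem}[Maltsev and Simm \cite{MS}]\label{thm:MS}
\emph{(i)} The sequence $N^{-s}\mathcal M_N^{(\beta)}(-s,\alpha)$ converges if $\beta\in\{1,2,4\}$ and $\frac12<\re s<\alpha+1$, or if $\beta>0$ and $s<\alpha+1$ is a positive integer.

\emph{(ii)} If $\nu>-1$, $\beta_N\to\infty$ and $s$ is a positive integer, then
\begin{equation}\label{MSlow}
\lim_{N\to\infty}\Big(\frac{\beta_N}{8N}\Big)^{s}\mathcal M_N^{(\beta_N)}\Big(-s,\frac{\beta_N}{2}(\nu+1)\Big)=\zeta_\nu(2s).
\end{equation}
\end{theorem}

The limits in (i) are evaluated in \cite{MS}: by hypergeometric series in the three classical cases, and by the partition sum of Fyodorov and Le Doussal \cite{FD} at integers. Neither method reaches a non-integer exponent at general $\beta$. Here we remove the restrictions on $\beta$ and $s$ from both parts, and replace the limits by complete expansions.

The closest work on correction terms concerns local statistics. The optimal hard edge scaling, which uses $N+\alpha/\beta$ in place of $N$, was identified by Forrester and Trinh \cite{FT}. Following Bornemann's results at the soft edge \cite{B}, Forrester, Rahman and Shen computed corrections to the Laguerre hard edge density for $\beta\in\{1,2,4\}$ \cite{FRS1}. For the Jacobi ensemble they obtained expansions in even powers when $\beta$ is an even integer \cite{FRS2}. In the same paper they expressed the first correction through a second order differential operator for $\beta\in\{1,2,4\}$, and conjectured such a formula for all $\beta$. We prove the analogues of both phenomena for the Laguerre moments at every $\beta>0$. We make no claim about the Jacobi ensemble. A deterministic precedent for the shape of our expansion is the work of Friedli and Karlsson \cite{FK} on zeta functions of cycle graphs.

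\subsection{Main results for general \texorpdfstring{$\beta>0$}{beta}}
We use the parameters
\[
\kappa=\frac\beta2,\qquad \eps=\frac2\beta,\qquad \nu=\eps\alpha-1,\qquad n=N+\frac\alpha\beta=N+\frac{\nu+1}{2},
\]
and always take $N\ge2$ large enough that $n\ge1$. The pair $(\eps,\nu)$ lies in $\Pi=\{\eps\ge0,\ \nu+1+\eps>0\}$, whose edge $\eps=0$ represents $\beta=\infty$. With $x_j=\eps n\lambda_j$, put
\[
F_N(s)=\E\sum_{j=1}^Nx_j^{-s}=\Big(\frac{\beta}{2n}\Big)^s\mathcal M_N^{(\beta)}(-s,\alpha).
\]
The possible poles of $F_N$ form the discrete set
\[
\mathcal P=\{d(\alpha+1)+\kappa d(d-1)+m:\ d,m\in\Z,\ d\ge1,\ m\ge0\}.
\]

To describe the limit, let $b$ be a Brownian motion. Let $Q_t$, $t>0$, be the positive diffusion that satisfies, in the time $\tau=\log t$,
\begin{equation}\label{sde}
dQ=(t-\nu Q-Q^2)\,d\tau+\sqrt{2\eps}\,Q\,db_\tau .
\end{equation}
Up to sign and the direction of time, this is the Riccati equation of Ram\'irez and Rider \cite{RR} at a negative spectral parameter. We will see that
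\[
\mu(t)=\lim_{u\to0}\E[\,Q_t\mid Q_u=u\,]
\]
exists. Finally, define the regularized Mellin transform
\begin{equation}\label{mellin}
\Mel f(s)=\frac{\sin\pi s}{\pi}\Big(\int_0^1+\int_1^\infty\Big)t^{-s-1}f(t)\,dt,
\end{equation}
where each integral is continued meromorphically from a half-plane in which it converges. Note that $\Mel$ annihilates powers of $t$. Below, $\sim$ means that the error is smaller than any prescribed power of the small parameter once enough terms are kept.

\begin{theorem}[Complete expansion]\label{thm:main}
Let $\beta>0$ and $\alpha>-1$. Then $F_N$ extends meromorphically to $\C$ with poles in $\mathcal P$. There are meromorphic functions $Z_j,B_j$ on $\C$, independent of $N$, such that
\begin{equation}\label{main}
F_N(s)\sim\sum_{j\ge0}\frac{Z_j(s)}{n^{2j}}+n^{1-2s}\sum_{j\ge0}\frac{B_j(s)}{n^{j}},\qquad N\to\infty,
\end{equation}
locally uniformly in $s\notin\mathcal P\cup(\Z+\frac12)$. The coefficient $Z:=Z_0$ is the continuation of $\Mel\mu$, and
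\begin{equation}\label{B01}
B_0(s)=\frac{4^{-s}\,\Gamma(\frac12-s)}{\sqrt\pi\,\Gamma(2-s)},\qquad B_1(s)=(\eps-1)4^{-s-1}.
\end{equation}
Moreover, the coefficients are bounded and \eqref{main} is uniform when $\eps>0$ and $(\eps,\nu,s)$ stays in a compact subset of
\[
\{(\eps,\nu)\in\Pi,\ \ \eps\re s<\nu+1+\eps,\ \ s\notin\Z+\tfrac12\}.
\]
\end{theorem}
\begin{proof}
See Sections \ref{se:strip} and \ref{se:mainproof}.
\end{proof}

The function $B_0$ is the moment of order $-s$ of the Marchenko--Pastur law. The two series in \eqref{main} exchange dominance on the line $\re s=\frac12$, with the following consequences.

\begin{corollary}\label{cor}
Let $\beta>0$ and $\alpha>-\frac12$.
\begin{enumerate}
\item[(i)] For every $s\notin\mathcal P$ with $\re s>\frac12$, and so throughout $\frac12<\re s<\alpha+1$,
\[
\lim_{N\to\infty}N^{-s}\mathcal M_N^{(\beta)}(-s,\alpha)=(2/\beta)^sZ(s).
\]
For $\frac12<\re s<\min(1,\alpha+1)$, the integral $Z(s)=\frac{\sin \pi s}{\pi}\int_0^\infty t^{-s-1}\mu(t)\,dt$ converges absolutely.
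\item[(ii)] The sequence $F_N(\frac12)-\frac2\pi\log N$ converges.
\item[(iii)] Any disc centred on $\re s=\frac12$ contains a zero of $F_N$ for all large $N$. Any compact subset of $\re s<\frac12$ contains none for large $N$.
\end{enumerate}
\end{corollary}
\begin{proof}
See Section \ref{se:mainproof}.
\end{proof}

Part (iii) shows that the critical line of \cite{CMOS} attracts zeros at every temperature. Our next result gives explicit information about the hard edge coefficients.

\begin{theorem}[First correction and special values]\label{thm:corr}
For all $\beta>0$ and $\alpha>-1$,
\begin{equation}\label{Z1}
Z_1(s)=-\frac{s}{12}\Big[\Big(\eps(s+\nu)+\frac{\nu^2-1}{2}\Big)Z(s)+Z(s-1)\Big].
\end{equation}
The values $Z(0),Z(-1),Z(-2),\dots$ are polynomials in $\eps$ and $\nu$, and $Z(0)=\frac14-\frac{2\alpha+1}{2\beta}$.
\end{theorem}
\begin{proof}
See Section \ref{se:corr}.
\end{proof}

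\begin{remark}
We do not obtain a hypergeometric formula for $Z$ at general $\beta$. For $\beta\in\{1,2,4\}$ the formulae of \cite{MS} provide one, and then \eqref{Z1} is in closed form too. As a check for general $\beta$, inserting the limiting moments of \cite{MS} in \eqref{Z1} gives $Z_1(k)=-\frac14(\nu+1)^2Z(k)$ for $k=2,3$. This agrees with the finite $N$ formulae listed there.
\end{remark}

\subsection{Main results at low temperature}
Because Theorem \ref{thm:main} is uniform up to $\eps=0$, no relation between $N$ and $\beta$ is needed below.

\begin{theorem}[Bessel zeta function at complex argument]\label{thm:low}
Fix $\nu>-1$ and let $\alpha=\frac\beta2(\nu+1)$. There are functions $Y_k$, independent of $\beta$, such that
\begin{equation}\label{lowexp}
Z(s)\sim4^s\zeta_\nu(2s)+\sum_{k\ge1}\Big(\frac2\beta\Big)^kY_k(s),\qquad\beta\to\infty,
\end{equation}
locally uniformly in $s\in\C\setminus(\Z+\frac12)$. On the same set, as $N,\beta\to\infty$ in any manner,
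\begin{equation}\label{lowjoint}
\Big(\frac{\beta}{8n}\Big)^s\mathcal M_N^{(\beta)}(-s,\alpha)=\zeta_\nu(2s)+O(\beta^{-1}+n^{-2})+4^{-s}n^{1-2s}\big(B_0(s)+O(n^{-1})\big).
\end{equation}
In particular, \eqref{MSlow} holds for every complex $s$ with $\re s>\frac12$.
\end{theorem}
\begin{proof}
See Section \ref{se:low}.
\end{proof}

The half-plane in the last statement cannot be enlarged, since $B_0$ has no zeros in $\re s\le\frac12$.

\section{Overview of approach and proofs in a strip}\label{sec:strip}
We show that a randomly weighted resolvent satisfies, exactly at finite $N$, a forward equation that differs from that of \eqref{sde} by a multiple of $n^{-2}$. This yields \eqref{main} in a thin vertical strip. Section \ref{sec:general} then carries the expansion to the rest of the plane.

Put $h=1/n$ and $\theta=t\partial_t$. In this section, constants do not depend on $N$ or $t$, and are uniform for $(\eps,\nu)$ in a compact subset of $\Pi$. Fix $\gamma\in(0,\frac12)$ with $2\eps\gamma<\nu+1+\eps$ on that subset; for $\eps>0$ this says $2\gamma<\alpha+1$.

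Let $g_1,\dots,g_N$ be independent of each other and of the $x_j$, with $\kappa g_j$ a Gamma variable of shape $\kappa$ and scale one. Up to normalization, these are the spectral weights of the tridiagonal model \cite{DE}. Define
\[
q_t=\frac{ht}{2}+\sum_{j=1}^N\frac{g_j\,t}{t+x_j},\qquad \av f_t=\E f(t,q_t).
\]
Since $\E g_j=1$, Euler's Beta integral gives
\begin{equation}\label{FNmellin}
F_N(s)=\Mel\av q(s),\qquad0<\re s<\gamma.
\end{equation}
With $\partial=\partial_q$, introduce the operators
\[
H=\eps\partial^2-\partial,\qquad L=q^2H+(t-\nu q)\partial,\qquad \mathcal L=L-\tfrac14h^2t^2H.
\]
Thus $L$ is the generator of \eqref{sde}.

\begin{proposition}\label{prop:forward}
Let $f(t,q)$ be $C^{1,2}$ on $(0,\infty)^2$. Suppose that $f$ and these derivatives grow at most polynomially as $q\to\infty$, locally uniformly in $t$. Then
\begin{equation}\label{forward}
\theta\av f_t=\av{(\theta+\mathcal L)f}_t .
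\end{equation}
\end{proposition}
\begin{proof}
First take $f=e^{\kappa\omega q}$ with $\omega\ne0$ imaginary, and set $w=t(1-\omega)$. Averaging over the $g_j$ gives
\[
\av f_t=\Psi(t,w):=e^{\kappa h(t-w)/2}\,\E\Phi,\qquad\Phi=\prod_j\Big(\frac{x_j+t}{x_j+w}\Big)^{\kappa}.
\]
The density $p$ of the $x_j$ is proportional to $\prod x_j^\alpha e^{-\kappa hx_j}\prod_{i<j}|x_i-x_j|^{2\kappa}$. As $\alpha>-1$ and $\kappa>0$, the function $\sum_j\partial_{x_j}\big(\frac{x_j}{x_j+w}\Phi p\big)$ has integral zero. Writing $S_k=\sum(x_j+w)^{-k}$ and $S=\sum(x_j+t)^{-1}$, this reads
\[
\E\,\Phi\Big[w(S_2+\kappa S_1^2)+\kappa(\nu+hw)S_1-\kappa hN+\kappa\frac{tS-wS_1}{t-w}\Big]=0.
\]
We have $\Phi_t=\kappa S\Phi$, $\Phi_w=-\kappa S_1\Phi$ and $\Phi_{ww}=\kappa(S_2+\kappa S_1^2)\Phi$. Using $h(N+\frac{\nu+1}2)=1$, we obtain
\begin{equation}\label{pde}
t\Psi_t+w\Psi_w=(t-w)\big[-\eps w\Psi_{ww}+\nu\Psi_w+\kappa(1+\tfrac14h^2w)\Psi\big].
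\end{equation}
The left side is $\theta\av f_t$ at fixed $\omega$. The right side is $\av{\mathcal Lf}_t$, because
\[
t\partial f=\kappa(t-w)f,\qquad t^2Hf=-\kappa w(t-w)f,\qquad qf=-\eps t\,\partial_wf.
\]
Fourier inversion gives \eqref{forward} for $f\in C_c^\infty(0,\infty)$. The general case follows by approximation and the chain rule, since $ht/2\le q_t\le ht/2+\sum g_j$ and $0\le\theta q_t\le q_t$.
\end{proof}

Equations like \eqref{pde} for averages of characteristic polynomials are familiar \cite{DL,N}, as is the link between the hard edge diffusion and quantum Painlev\'e equations \cite{R}. What we exploit is that \eqref{forward} governs a positive measure. This allows us to prove the following two estimates.

\begin{lemma}[Hard edge range]\label{lem:inner}
The limit $\mu$ exists. There are functions $\mu_0=\mu,\mu_1,\mu_2,\dots$, independent of $N$, and exponents $A_J\ge1$ such that for all $J\ge0$ and $t>0$,
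\begin{equation}\label{inner}
\av q_t=\sum_{j<J}h^{2j}\mu_j(t)+O\big(h^{2J}t^\gamma(1+t)^{A_J}\big).
\end{equation}
For fixed $\nu>-1$ there are also functions $m_j$, independent of $\eps\in(0,1]$, with
\begin{equation}\label{innereps}
\mu(t)=\sum_{j<J}\eps^{j}m_j(t)+O\big(\eps^{J}t^\gamma(1+t)^{A_J}\big),\qquad m_0(t)=\sum_{k\ge1}\frac{4t}{4t+j_{\nu,k}^2}.
\end{equation}
Both $\mu_j$ and $m_j$ are $O(t^\gamma(1+t)^{A_{j+1}})$.
\end{lemma}

\begin{lemma}[Bulk range]\label{lem:outer}
Put $r=(t+h^2t^2/4)^{1/2}$, $\rho=t/r$ and $y=t/r^2$. There are polynomials $R_i(y)$, with coefficients polynomial in $\eps$ and $\nu$, such that for all $K\ge0$ and $t\ge1$,
\begin{equation}\label{outer}
\av q_t=r+\sum_{i<K}R_i(y)\rho^{-i}+O(\rho^{-K}).
\end{equation}
The first is $R_0(y)=-\frac{\nu+1}{2}+\frac{1-\eps}{4}y$.
\end{lemma}

These are proved in Sections \ref{se:inner} and \ref{se:outer} respectively. Note that $\rho^{-2}=t^{-1}+h^2/4$. Letting $N\to\infty$ in \eqref{outer} gives
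\begin{equation}\label{mularge}
\mu(t)=\sqrt t+\sum_{i<K}R_i(1)t^{-i/2}+O(t^{-K/2}),\qquad t\ge1.
\end{equation}

\subsection{Proof of the expansion for \texorpdfstring{$0<\re s<\gamma$}{0 < Re s < gamma}}\label{se:strip}
The two ranges are joined by an elementary lemma.

\begin{lemma}\label{lem:match}
Let $\delta$ run over a subset of $(0,1]$ that meets $[x/C,x]$ for every $x\in(0,1]$. Suppose that for all $J,K$ and $t\ge1$,
\[
E_K(t,\delta)=O(t^{-K/2}+\delta^{K/2}),\qquad E_K(t,\delta)=\sum_{j<J}\delta^jE_{K,j}(t)+O(\delta^Jt^{A_J}),
\]
where $A_J\ge1$ does not depend on $K$. Given $J$, for all large $K$ the functions $E_{K,j}$ with $j<J$ are bounded, and the last error term is $O(\delta^{J/2})$ uniformly in $t\ge1$.
\end{lemma}
\begin{proof}
We claim that for any $j$ and $M>0$, we have $E_{K,j}=O(t^{-M})$ once $K$ is large. The hypotheses give
\[
|E_{K,j}|\le C\delta^{-j}\Big(t^{-K/2}+\delta^{K/2}+\sum_{i<j}|E_{K,i}|\Big)+C\delta t^{A_{j+1}}.
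\]
Choosing $\delta$ comparable to $t^{-M-A_{j+1}}$ proves the claim by induction on $j$. Now take $M=A_J$ and $K$ large. The error term is then both $O(\delta^Jt^{A_J})$ and $O(t^{-A_J}+\delta^{J/2})$. One of these bounds is always $O(\delta^{J/2})$.
\end{proof}

The main term of \eqref{outer} equals $U_K(t)=\sum_{i=0}^Kh^{i-1}c_i(h^2t)$, where
\[
c_0(z)=(z+z^2/4)^{1/2},\qquad c_{i+1}(z)=\Big(\frac1z+\frac14\Big)^{i/2}R_i\Big(\frac{4}{4+z}\Big).
\]
Each $z^{(i-1)/2}c_i(z)$ is analytic in $|z|<4$. Hence $U_K=\sum_jh^{2j}U_{K,j}(t)$ for $h^2t\le1$, where $U_{K,j}$ is a linear combination of the powers $t^{j+(1-i)/2}$, $0\le i\le K$. For all $t\ge1$, the remainder after $J$ terms is $O(h^{2J}t^{J+1})$; when $h^2t>1$ this follows from $U_K=O(t)$. Lemma \ref{lem:match} therefore applies to $E_K=\av q-U_K$, with $\delta=h^2$ and $E_{K,j}=\mu_j-U_{K,j}$.

By \eqref{FNmellin} and scaling,
\[
F_N(s)=\sum_{i=0}^Kh^{2s+i-1}\Mel c_i(s)+\frac{\sin\pi s}{\pi}\Big[\int_0^1t^{-s-1}(\av q_t-U_K)\,dt+\int_1^\infty t^{-s-1}E_K\,dt\Big].
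\]
The integral of $U_K$ over $(0,1)$ is understood by continuation. It is a convergent power series in $h^2$ with no poles in our strip. We expand the integral of $\av q$ by \eqref{inner}, and that of $E_K$ by Lemma \ref{lem:match}. For large $K$, the second term on the right becomes
\[
\sum_{j<J}h^{2j}\,\Mel(\mu_j-U_{K,j})(s)+O(h^J).
\]
As $\Mel U_{K,j}=0$, this proves \eqref{main} locally uniformly in the strip, with
\begin{equation}\label{coeffs}
Z_j=\Mel\mu_j,\qquad B_j=\Mel c_j.
\end{equation}
Each $c_j$ has expansions in powers of $z^{1/2}$ at $0$ and $\infty$. The integrals in \eqref{mellin} thus have only simple poles, lying in $\frac12\Z$, and the sine cancels those at integers. So $B_j$ is meromorphic in $\C$, with at most simple poles in $\Z+\frac12$. The Beta integral gives \eqref{B01}.

\subsection{Moment and bulk estimates}\label{se:outer}
Put $v=t/q$ and $W=1+q+v$.

\begin{lemma}\label{lem:mom}
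For integers $m\ge1$ and real $0<p<\alpha+1$,
\[
\av{W^m}_t\le C(1+t)^{m+1},\qquad\av{v^{-p}}_t\le C,\qquad\E(\min_jx_j)^{-p}\le C.
\]
The constants are uniform when $p$ lies in a compact subset of $(0,\infty)$ and $\nu+1+\eps-\eps p$ is bounded away from zero.
\end{lemma}
\begin{proof}
For $q\ge ht/2$, the quantity $a=q^2-h^2t^2/4$ lies in $[0,q^2]$, and
\[
\mathcal L=\eps a\partial^2+(r^2-q^2-\nu q)\partial=\eps a\partial^2+(t-a-\nu q)\partial.
\]
Consequently
\[
\mathcal Lq^m\le Cq^m+mr^2q^{m-1}-mq^{m+1},\qquad(\theta+\mathcal L)v^m\le Cv^m+mtv^{m-1}-mv^{m+1}.
\]
Since $r\le1+t$, Young's inequality gives
\begin{equation}\label{lyap}
(\theta+\mathcal L)(q^m+v^m)\le-(q^m+v^m)+C(1+t)^{m+1}.
\end{equation}
This pointwise bound also holds when $h=0$ or $\eps=0$. For each $N$, the mean $\av{q^m+v^m}_t$ is bounded as $t\to0$, because $v\le2/h$. We may therefore integrate \eqref{forward} from $t=0$, which gives the first estimate.

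Similarly, for some $c>0$,
\begin{align*}
(\theta+\mathcal L)v^{-p}&\le-p(\nu+1+\eps-\eps p)v^{-p}+pv^{1-p}+\tfrac14\eps p(1-p)h^2v^{2-p}\\
&\le-cv^{-p}+CW^2.
\end{align*}
For each $N$ we have $\av{v^{-p}}_t\le\E(h/2+\sum g_j/x_j)^p<\infty$, as $p<\alpha+1$. Integration gives the second estimate for $t\le1$, and it extends to all $t$ because $q_t/t$ decreases. Letting $t\to0$ and keeping only the smallest $x_j$ yields $\E g_1^p\cdot\E(\min x_j)^{-p}\le C$. Finally, $\E g_1^p$ is bounded below by H\"older's inequality, since $\E g_1=1$ and $\E g_1^2=1+\eps$.
\end{proof}

The next argument is a bootstrap of the kind used for loop equations in \cite{BG}.

\begin{proof}[Proof of Lemma \ref{lem:outer}]
For $t\ge1$ we have $r\ge\sqrt t$, $\rho\ge\frac12$, $0<y\le1$ and
\[
\theta r=r(1-y/2),\qquad\theta\rho=\rho y/2,\qquad\theta y=-y(1-y),\qquad1/r=y/\rho.
\]
For any real $e$, it follows that $(\theta+r)\rho^e\ge\frac12r\rho^e$ when $t\ge t_0(e)$. This gives a comparison principle: if $X$ is bounded on $[1,t_0]$, with $t_0$ large, and
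\begin{equation}\label{compare}
\theta|X|\le-r|X|+Cr\rho^e\quad\text{for almost every }t\ge t_0,
\end{equation}
then $X=O(\rho^e)$ on $[1,\infty)$. In each use below, boundedness on $[1,t_0]$ comes from Lemma \ref{lem:mom}.

Let $\xi=q-r$ and $X_m=\av{\xi^m}_t$. Then
\[
(\theta+\mathcal L)\xi^m=\eps m(m-1)(r\rho+2r\xi+\xi^2)\xi^{m-2}-m(q+r+\nu)\xi^m-m(\nu+1-y/2)r\xi^{m-1}.
\]
Suppose $m\ge2$ is even and $t$ is large. By $q>0$ and Young's inequality, the right side is at most $-r\xi^m+Cr\rho^{m/2}$. So $X_m=O(\rho^{m/2})$, and Cauchy--Schwarz extends this to odd $m$. Substituting $q=r+\xi$ instead gives the exact system
\begin{gather*}
(\theta+2mr+a_m)X_m=rG_m,\qquad a_m=m\nu-\eps m(m-1),\\
G_m=\eps m(m-1)\rho X_{m-2}+m\big(2\eps(m-1)-\nu-1+y/2\big)X_{m-1}-m(y/\rho)X_{m+1}.
\end{gather*}

Let $\mathcal A=\mathbb R[\eps,\nu,y,\rho,\rho^{-1}]$. We claim that $X_m\in\mathcal A+O(\rho^{(m-k)/2})$ for all $k,m\ge0$. We have just proved the case $k=0$. To pass from $k$ to $k+1$, use induction on $m$, starting from $X_0=1$. The two inductive hypotheses give $G_m\in\mathcal A+O(\rho^e)$ with $e=(m-k-1)/2$. The operator $r^{-1}(\theta+a_m)$ preserves $\mathcal A$ and lowers the degree in $\rho$. A truncated Neumann series therefore produces $\widetilde X\in\mathcal A$ with
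\[
(\theta+2mr+a_m)(X_m-\widetilde X)=O(r\rho^e).
\]
Then $X_m-\widetilde X$ satisfies \eqref{compare}, which proves the claim.

The expansions for different $k$ are consistent, because $y$ can approach any point of $(0,1)$ while $\rho\to\infty$. For the same reason, the expansion of $X_m$ has degree at most $m/2$ in $\rho$. The case $m=1$ is \eqref{outer}. The equation for $m=2$ gives $X_2=\eps\rho/2+O(1)$, and the equation for $m=1$ then gives $R_0$.
\end{proof}

\subsection{Hard edge estimates}\label{se:inner}
Let $P_{u,t}f(q)=\E[f(Q_t)\mid Q_u=q]$ and $D=q\partial$. With $v$ and $W$ evaluated at $(t,q)$, define
\[
[f]_{t,k,m}=\max_{1\le i\le k}\,\sup_{q>0}\,v^{\gamma}W^{-m}|D^if(q)|.
\]
Let $\|f\|_{t,k,m}$ be the same maximum taken over $0\le i\le k$. The next lemma says that the diffusion forgets its starting point.

\begin{lemma}\label{lem:grad}
Let $c=\gamma(\nu+1+\eps-2\eps\gamma)>0$, where $\eps=0$ is allowed. For $0<u<t$,
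\[
[P_{u,t}f]_{u,k,m}\le C(u/t)^c(1+t)^{m+1}[f]_{t,k,m}.
\]
\end{lemma}
\begin{proof}
Put $G=\exp(\sqrt{2\eps}\,b_\tau-(\nu+\eps)\tau)$. Then \eqref{sde} is solved by $Q=G\psi_1/\psi_2$, where
\[
d\psi_1/d\tau=t\psi_2/G,\qquad d\psi_2/d\tau=G\psi_1.
\]
So the flow $\varphi:Q_u\mapsto Q_t$ is a M\"obius map with positive coefficients. Hence $\chi=D\log\varphi$ has the form $p_1-p_2$, with $p_i\in(0,1)$ and $Dp_i=p_i(1-p_i)$. Each $D^i\chi$ is then the difference of the values of a fixed polynomial at $p_1$ and $p_2$, so $|D^i\chi|\le C_i|\chi|$.

Along a path, $d\log Q=(v-Q-\nu-\eps)\,d\tau+\sqrt{2\eps}\,db$. Differentiating in the initial value gives $\chi=\exp(-\int(v+Q)\,d\tau)\in(0,1]$. Integrating the same equation gives
\[
\chi\le\exp\Big(-\int(v-Q)\,d\tau\Big)=\frac{v_t}{v_u}\Big(\frac ut\Big)^{\nu+1+\eps}e^{\sqrt{2\eps}\,\Delta b},\qquad\Delta b=b_{\log t}-b_{\log u}.
\]
By the chain rule and $\chi\le\chi^\gamma$, for $1\le i\le k$,
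\[
|D^i(f\circ\varphi)|\le C[f]_{t,k,m}\,v_u^{-\gamma}(u/t)^{\gamma(\nu+1+\eps)}e^{\gamma\sqrt{2\eps}\,\Delta b}\,W_t^m.
\]
It\^o's formula and \eqref{lyap} with $h=0$ give $\E W_t^{2m}\le C(W_u^{2m}+(1+t)^{2m+1})$. Also $\E e^{2\gamma\sqrt{2\eps}\Delta b}=(t/u)^{4\eps\gamma^2}$. The corresponding higher moment bounds justify differentiation under the expectation, and Cauchy--Schwarz completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inner}]
Let $\eps^\circ$ be either $\eps$ or, when $\nu>-1$, zero. Write $L^\circ$ and $P^\circ$ for $L$ and $P$ with $\eps^\circ$ in place of $\eps$. Then
\[
V:=\mathcal L-L^\circ=(\eps-\eps^\circ)(D^2-D)-\tfrac14h^2v^2\big(\eps(D^2-D)-qD\big).
\]
This operator has no term of order zero, so Lemma \ref{lem:grad} gives, for some $c>0$,
\begin{equation}\label{step}
\|V_uP^\circ_{u,t}f\|_{u,k,m+3}\le C(\eps-\eps^\circ+h^2)(u/t)^c(1+t)^{m+1}\|f\|_{t,k+2,m}.
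\end{equation}
Lemma \ref{lem:mom} with $p=2\gamma$ and Cauchy--Schwarz give
\begin{equation}\label{avbound}
|\av f_t|\le C(1+t)^{m+1}\|f\|_{t,0,m}.
\end{equation}

Suppose that $\|f\|_{t,k,m}$ is finite for some $m$ and all $k$. Kolmogorov's backward equation and Proposition \ref{prop:forward} give
\[
u\partial_u\av{P^\circ_{u,t}f}_u=\av{V_uP^\circ_{u,t}f}_u.
\]
By \eqref{step} and \eqref{avbound}, the right side is integrable against $du/u$ on $(0,t)$. Next, for $u\le1$ and any smooth $\phi$, integrating $D\phi$ between $u$ and $q$ shows that
\begin{equation}\label{osc}
|\phi(q)-\phi(u)|\le C[\phi]_{u,1,m}(1+v^{-\gamma})W^m,
\end{equation}
with $v$ and $W$ evaluated at $(u,q)$. Lemmas \ref{lem:mom} and \ref{lem:grad} then imply $\av{P^\circ_{u,t}f}_u-P^\circ_{u,t}f(u)\to0$ as $u\to0$. Hence $\Lambda^\circ_tf=\lim_{u\to0}P^\circ_{u,t}f(u)$ exists. It does not depend on $N$, and
\begin{equation}\label{duhamel}
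\av f_t=\Lambda_t^\circ f+\int_0^t\av{V_uP^\circ_{u,t}f}_u\,\frac{du}u.
\end{equation}
This identity also shows that $|\Lambda^\circ_tf|\le C(1+t)^{2m+5}\|f\|_{t,2,m}$.

Take first $\eps^\circ=\eps$, and write $\Lambda$ for $\Lambda^\circ$. Then $\mu(t)=\Lambda_tq$, and $V$ is $h^2$ times an operator independent of $N$. Start from $f=q$, for which $\|q\|_{t,k,1}\le t^\gamma$, and iterate \eqref{duhamel} $J$ times. By \eqref{step}, each iteration costs a factor $h^2$ and a power of $1+t$. This proves \eqref{inner} and the bounds on $\mu_j$. In particular,
\begin{equation}\label{mu1}
\mu_1(t)=-\frac14\int_0^t\Lambda_u\big(u^2HP_{u,t}q\big)\,\frac{du}u.
\end{equation}
We also see that $\av f_t\to\Lambda_tf$ as $N\to\infty$.

Now take $\eps^\circ=0$ and let $N\to\infty$ in \eqref{duhamel}. Dominated convergence gives
\[
\Lambda_tf=\Lambda_t^\circ f+\eps\int_0^t\Lambda_u\big((D^2-D)P^\circ_{u,t}f\big)\,\frac{du}u.
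\]
The same iteration yields \eqref{innereps} with $m_0=\Lambda^\circ q$. To identify $m_0$, we use the product formula and differential equation for Bessel functions \cite{W}. They show that
\[
Q^*(t)=\frac{\sqrt t\,I_{\nu+1}(2\sqrt t)}{I_\nu(2\sqrt t)}=\sum_{k\ge1}\frac{4t}{4t+j_{\nu,k}^2}
\]
solves \eqref{sde} with $\eps=0$, and that $Q^*(u)/u\to1/(\nu+1)$ as $u\to0$. Apply \eqref{osc} to $\phi=P^\circ_{u,t}q$ at the point $Q^*(u)$ and let $u\to0$. This gives $m_0=Q^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:corr}}\label{se:corr}
We show that the integrand of \eqref{mu1} is an exact derivative. For a differential operator $T$ in $q$, set $T'=\theta T+[L,T]$, where $\theta$ acts on the coefficients. With $A=t\partial$, direct computation gives
\begin{align*}
L'&=A,\qquad A'=(1+\nu)A-2tqH,\qquad(tL)'=t\big(q^2H+(2t-\nu q)\partial\big),\\
(L^2)'&=2t\big(q^2\partial H+qH+(t-\nu q)\partial^2\big)-\nu A,\\
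(tqH)'&=t\big((1-2\eps)qH-2\eps q^2\partial H+q^2H+tH+\eps\nu q\partial^2\big).
\end{align*}
Put $\eta=\eps\nu+(\nu^2-1)/2$. Combining these five identities, we find that
\[
T=\eps L^2+tqH-tL+\tfrac{1-\nu}2A+\eta L\qquad\text{satisfies}\qquad T'=3t^2H.
\]

Letting $N\to\infty$ in the integrated form of \eqref{forward} gives $\theta\Lambda_tf=\Lambda_t(\theta+L)f$. Together with the backward equation, this yields
\[
u\partial_u\,\Lambda_u(T_uP_{u,t}q)=3\Lambda_u(u^2HP_{u,t}q).
\]
The operator $T$ is a combination of $D,\dots,D^4$ whose coefficients are polynomials in $q$ and $v$. So $\Lambda_u(T_uP_{u,t}q)\to0$ as $u\to0$, by Lemma \ref{lem:grad}, and \eqref{mu1} becomes $\mu_1=-\frac1{12}\Lambda(Tq)$. Since $\Lambda(Lq)=\theta\mu$ and $\Lambda(L^2q)=\theta^2\mu-t$,
\[
\mu_1=-\tfrac1{12}\Big[\eps\theta^2\mu+\eta\theta\mu-t(\theta+1)\mu+\big(\tfrac{1-\nu}2-\eps\big)t\Big].
\]
Now apply $\Mel$, using $\Mel(\theta f)=s\Mel f$, $\Mel(tf)(s)=-\Mel f(s-1)$ and $\Mel t=0$. By \eqref{coeffs}, this proves \eqref{Z1} in the strip. It holds everywhere by the continuation established in Section \ref{sec:general}.

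Finally, by \eqref{mularge} the integral over $(1,\infty)$ in $\Mel\mu$ has a simple pole at $s=-k$ with residue $R_{2k}(1)$. The integral over $(0,1)$ is holomorphic there. Hence $Z(-k)=(-1)^kR_{2k}(1)$, and the formula for $R_0$ gives $Z(0)$. \qed

\section{Proofs for general \texorpdfstring{$s$}{s}}\label{sec:general}
Outside the strip we need only crude bounds, because an expansion to all orders propagates along a polynomially bounded holomorphic family.

\begin{lemma}\label{lem:poly}
\emph{(i)} We have $|F_N(s)|\le N^C$ when $\eps>0$ and $(\eps,\nu,s)$ lies in a compact subset of $\{(\eps,\nu)\in\Pi,\ \eps\re s<\nu+1+\eps\}$.

\emph{(ii)} Fix $\alpha$, $\beta$ and $p>0$. There is a nonzero polynomial, independent of $N$ and with zeros in $\mathcal P$, whose product with $F_N$ extends holomorphically to $\re s<p$. On each compact subset of that half-plane, this product is $O(N^C)$ for some $C$.
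\end{lemma}
\begin{proof}
The sum $\sum\lambda_j$ is a Gamma variable of shape $N(\alpha+1)+\kappa N(N-1)$. So each positive moment of $\max x_j$ is polynomially bounded, uniformly in the parameters. Together with Lemma \ref{lem:mom}, this proves (i).

For (ii), order the eigenvalues increasingly and choose $k\ge1$ with $\alpha+k\beta+1>p$. Put
\[
\ell=\Big(1+2\sum_{j>k}\lambda_j^{-1}\Big)^{-1}.
\]
We first show that $\E\ell^{-p}\le N^C$; we may assume $N>k$. By the Laguerre case of Selberg's integral, the total mass of \eqref{lag} is
\[
C_{N,\alpha}=\prod_{j=0}^{N-1}\frac{\Gamma(1+\kappa(j+1))\Gamma(\alpha+1+\kappa j)}{\Gamma(1+\kappa)}.
\]
For $i\le k<j$ we have $\lambda_j-\lambda_i\le\lambda_j$. Hence the law of $(\lambda_j)_{j>k}$ is at most
\[
\binom Nk\frac{C_{k,\alpha}\,C_{N-k,\alpha+k\beta}}{C_{N,\alpha}}
\]
times the ordered Laguerre law with parameters $N-k$ and $\alpha+k\beta$. After cancellation, the fraction is a constant times $k$ ratios of Gamma functions with arguments $\kappa N+O(1)$. It thus grows at most polynomially. Lemma \ref{lem:mom} now gives $\E\lambda_{k+1}^{-p}\le N^C$, and the bound on $\E\ell^{-p}$ follows.

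Consequently, the eigenvalues above $\ell$ contribute to \eqref{moments} a holomorphic function on $\re s<p$, polynomially bounded on compact sets. Now condition on these eigenvalues, which determine $\ell$. There remain $l\le k$ eigenvalues $\ell u_1<\dots<\ell u_l\le\ell$. The conditional density of the $u_i$ is proportional to
\[
\prod_iu_i^\alpha w(u_i)\prod_{i<j}(u_j-u_i)^\beta,\qquad w(u)=e^{-\ell u}\prod_{\lambda_j>\ell}(1-\ell u/\lambda_j)^\beta.
\]
Since $\sum_{\lambda_j>\ell}\ell/\lambda_j\le k+1$, the function $w$ is holomorphic and bounded in $|u|<1$, and bounded below on $[0,\frac12]$. Both bounds depend only on $k$ and $\beta$. In particular, the conditional normalizing constant has a deterministic positive lower bound, independent of $N$.

Substitute $u_i=z_iz_{i+1}\cdots z_l$. The unnormalized mean of $u_i^{-s}$ becomes
\[
\int_{(0,1)^l}\Theta(z)\prod_{d=1}^lz_d^{\,d(\alpha+1)+\kappa d(d-1)-1}\prod_{d\ge i}z_d^{-s}\,dz,
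\]
where
\[
\Theta(z)=\prod_{d<j}(1-z_d\cdots z_{j-1})^\beta\prod_dw(z_d\cdots z_l)
\]
is holomorphic and uniformly bounded in the unit polydisc. Split each integral at $\frac12$, and expand $\Theta$ in a Taylor series in those variables that are below $\frac12$. By Cauchy's estimates, termwise integration gives a meromorphic continuation. Its poles lie in $\mathcal P$ and have order at most $k$. After multiplication by a fixed polynomial, it has deterministic bounds on compact subsets of $\re s<p$. Multiplying by $\ell^{-s}$ and averaging proves (ii).
\end{proof}

The next proof combines Richardson extrapolation with the two-constants theorem.

\begin{lemma}\label{lem:prop}
Let $\Omega\subset\C\setminus\frac12\Z$ be a domain, and let $X$ run through all large integers or all large reals. Let $f_X$ be holomorphic in $\Omega$, and polynomially bounded in $X$ on each compact subset. Suppose that
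\[
f_X(s)\sim\sum_{j\ge0}a_j(s)X^{-j}+\sum_{j\ge0}\tilde a_j(s)X^{1-2s-j}
\]
uniformly on a disc $U\subset\Omega$, with bounded holomorphic coefficients. Then the coefficients extend holomorphically to $\Omega$, and the expansion holds locally uniformly there. All resulting bounds depend on $f_X$ only through the bounds assumed.
\end{lemma}
\begin{proof}
For $a\in\{2,3\}$, let $\Omega_a$ be $\Omega$ with the discrete set $\{s:a^{2s}\in a^{\Z}\}$ removed. These two domains have connected intersection. They cover $\Omega$, because $\log3/\log2$ is irrational. Shrinking $U$, we may assume that its closure lies in both, and it suffices to work in one $\Omega_a$.

Take domains $U\subset G\Subset G'\Subset\Omega_a$. By the two-constants theorem there is $\vartheta\in(0,1)$ such that every holomorphic $f$ on $\Omega_a$ satisfies
\begin{equation}\label{twoconst}
\sup_G|f|\le\big(\sup_U|f|\big)^\vartheta\big(\sup_{G'}|f|\big)^{1-\vartheta}.
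\end{equation}
Fix $J$. Let $e$ range over the $2J$ exponents $-j$ and $1-2s-j$ with $0\le j<J$, and let $c_e$ be the coefficient of $X^e$. The numbers $a^e$ are distinct at each point of $\Omega_a$. So the Vandermonde system
\[
\sum_e(a^{e})^k\,d_e(X)=f_{a^kX},\qquad0\le k<2J,
\]
defines holomorphic functions $d_e(X)$ on $\Omega_a$. We have $d_e(X)=O(X^C)$ on $G'$ and $d_e(X)=c_eX^e+O(X^{C-J})$ on $U$. The implied constants depend on $J$, but the exponent $C$ does not. Hence \eqref{twoconst} gives, on $G$,
\[
(X/X')^ed_e(X')-d_e(X)=O(X^{-M}),\qquad X\le X'\le2X,\quad M=\vartheta J-C.
\]

Suppose $\re e>1-M$ throughout $G$. Summing over dyadic scales above $X$ shows that $X^{-e}d_e(X)$ converges uniformly on $G$. The limit continues $c_e$, and $d_e(X)=c_eX^e+O(X^{-M})$. Otherwise, $\re e\le C'-M$ throughout $G$, where $C'=1+2\operatorname{diam}G$. Summing over dyadic scales below $X$ then gives $d_e(X)=O(X^{C'-M})$.

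Now $f_X=\sum_ed_e(X)$, and $M\to\infty$ as $J\to\infty$. In particular, each given exponent falls under the first case once $J$ is large. As $G$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}\label{se:mainproof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The continuation of $F_N$ is given by Lemma \ref{lem:poly}(ii). By the binomial series, an expansion in the powers $n^{-j},n^{1-2s-j}$ is equivalent to one in $N^{-j},N^{1-2s-j}$. The two sets of coefficients are related by a unitriangular map with entries polynomial in $s$ and $\nu$. We can therefore apply Lemma \ref{lem:prop} with $X=N$, a disc in the strip of Section \ref{se:strip}, and $\Omega=\C\setminus(\mathcal P\cup\frac12\Z)$. The coefficients of odd powers of $n^{-1}$ in the first series vanish on the disc, hence everywhere. This proves \eqref{main} on $\Omega$.

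Let $s_0\in\mathcal P\cup\frac12\Z$. Choose $m\ge0$ such that all $(s-s_0)^mF_N$ and all $(s-s_0)^mB_j$ are holomorphic at $s_0$. Multiply \eqref{main} by $(s-s_0)^{m+k}$, with $k\ge0$, and integrate around a small circle centred at $s_0$. We get
\[
\sum_{j\ge0}n^{-2j}\oint(s-s_0)^{m+k}Z_j(s)\,ds\sim0.
\]
All these integrals therefore vanish, so $Z_j$ has a pole of order at most $m$ at $s_0$. If $s_0\in\Z\setminus\mathcal P$, we can take $m=0$, and the maximum principle extends \eqref{main} across $s_0$.

For the last assertion, by compactness we need only treat a neighbourhood of one point $(\eps_0,\nu_0,s_0)$. Choose $p>\max(0,\re s_0)$ with $\eps_0p<\nu_0+1+\eps_0$. Repeat the argument on $\{\re s<p\}\setminus\frac12\Z$, using Lemma \ref{lem:poly}(i). All the input bounds are now uniform for $(\eps,\nu)$ near $(\eps_0,\nu_0)$, and hence so is the conclusion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
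By \eqref{main}, $F_N\to Z$ locally uniformly on $\{\re s>\frac12\}\setminus\mathcal P$, the half-integers being covered by the maximum principle. Let $\frac12<p<\min(1,\alpha+1)$. The inequality $t/(t+x)\le(t/x)^p$ gives $0\le\mu(t)\le t^pZ(p)$. This proves the absolute convergence, and so (i).

By (i) and \eqref{mularge}, $Z$ has residue $1/\pi$ at $\frac12$, while $B_0$ has residue $-1/\pi$. Cauchy's formula on a small circle gives
\[
F_N(\tfrac12)=\big(Z(s)+n^{1-2s}B_0(s)\big)\big|_{s=1/2}+o(1),
\]
which is (ii).

On $\re s<\frac12$, the functions $n^{2s-1}F_N$ converge locally uniformly to $B_0$, which has no zeros there. This proves the second statement of (iii). For the first, it suffices to treat a disc centred on the line whose closure avoids the real axis. Suppose that along a subsequence $F_N$ has no zeros in the disc. Then the functions $\log|F_N|/\log n$ are harmonic and uniformly bounded above. By \eqref{main} and $Z\not\equiv0$, they converge to $\max(0,1-2\re s)$ on a dense subset. Harnack's theorem would make this limit harmonic in the disc, which it is not.
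\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}\label{se:low}
Apply Lemma \ref{lem:match} with $\delta=\eps$ to
\[
E_K=\mu(t)-\sqrt t-\sum_{i<K}R_i(1)t^{-i/2}.
\]
Its hypotheses follow from \eqref{mularge}, from \eqref{innereps}, and from the polynomial dependence of $R_i$ on $\eps$. Exactly as in Section \ref{se:strip}, we obtain $Z\sim\sum_k\eps^k\,\Mel m_k$ in the strip $0<\re s<\gamma$.

Given $p>0$, Theorem \ref{thm:main} shows that $Z$ is holomorphic and locally bounded on $\{\re s<p\}\setminus(\Z+\frac12)$, uniformly for small $\eps$. Lemma \ref{lem:prop}, with $X=1/\eps$ and $\tilde a_j=0$, extends the expansion off $\frac12\Z$. The contour argument of Section \ref{se:mainproof} then extends it across the integers. Let $Y_k$ be the continuation of $\Mel m_k$. For $\frac12<\re s<1$, termwise integration of the series for $m_0$ gives
\[
\Mel m_0(s)=\sum_{k\ge1}(j_{\nu,k}^2/4)^{-s}=4^s\zeta_\nu(2s).
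\]
This proves \eqref{lowexp}.

The left side of \eqref{lowjoint} is $4^{-s}F_N(s)$, so \eqref{lowjoint} follows from \eqref{lowexp} and the uniform version of \eqref{main}. Since $n/N\to1$, we obtain \eqref{MSlow} for $\re s>\frac12$ away from the half-integers, and at those points by the maximum principle. \qed

\end{document}
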